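\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Subdivisions of $\Delta_{n-1}\times\Delta_{d-1}$ and Tropical Oriented Matroids:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oh and Yoo proved that every triangulation of $\Delta_{n-1}\times\Delta_{d-1}$ encodes a tropical oriented matroid, and Horn extended this to all subdivisions. The difficulty in both theorems is the elimination axiom. We give a short, self-contained proof that covers all subdivisions at once. It takes one small step along the segment joining two cells and then evaluates one linear function. The proof also applies to subdivisions of root polytopes.
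\end{abstract}

\section{Introduction}

By work of Develin and Sturmfels \cite{DS}, arrangements of tropical hyperplanes correspond to regular subdivisions of $\Delta_{n-1}\times\Delta_{d-1}$. Ardila and Develin \cite{AD} abstracted such arrangements into four axioms, which define tropical oriented matroids. They proved that each tropical oriented matroid gives a subdivision, and conjectured the converse. Of the four axioms they verified three for every subdivision. The fourth, elimination, remained open in general.

Oh and Yoo \cite{OY} proved elimination for triangulations. They use Postnikov's results on degree vectors \cite{P} and total unimodularity to show that certain families of cells are connected, and then straighten paths in these families by a double induction. Horn \cite{H} proved elimination for all subdivisions, by way of a topological representation theorem for arrangements of tropical pseudohyperplanes. Jiang, Yao, Yu and Zhang \cite{JYYZ} recently treated root polytopes, obtaining elimination by a reduction to Horn's theorem.

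In this paper we prove that every subdivision, and in particular every triangulation, encodes a tropical oriented matroid, using only basic facts about faces of polytopes. Given two types $A$ and $B$, we leave the barycenter of $A$ in the direction of the barycenter of $B$. The first cell we meet already contains a coordinate of $B$ that differs from the corresponding coordinate of $A$. This is Lemma~\ref{lem:step}, and it is the new ingredient. It replaces the connectivity arguments of \cite{OY} and \cite{H}, and elimination follows from it by induction on the number of coordinates in which $A$ and $B$ differ.

Section 2 sets up notation for subdivisions and records three standard lemmas. Section 3 recalls tropical oriented matroids and checks the three easy axioms. Section 4 proves elimination. Section 5 discusses root polytopes.

\section{Subdivisions of $\Delta_{n-1}\times\Delta_{d-1}$}

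The vertices of $\Delta_{n-1}\times\Delta_{d-1}\subset\RR^n\times\RR^d$ are the points $v_{ij}=(e_i,e_j)$ for $i\in[n]$ and $j\in[d]$. We identify them with the edges $(i,j)$ of the bipartite graph $K_{n,d}$, which has $[n]$ on the left and $[d]$ on the right. A set $A$ of edges is also written $(A_1,\dots,A_n)$, where $A_i=\{j:(i,j)\in A\}$. It is a \newword{type} if every $A_i$ is nonempty. Let $Q_A$ be the convex hull of the points $v_{ij}$ with $(i,j)\in A$. Since $v_{ij}$ is a vertex of the product, it lies in $Q_A$ only if $(i,j)\in A$.

\begin{definition}
A \newword{subdivision} of $\Delta_{n-1}\times\Delta_{d-1}$ is a collection of nonempty edge sets, called \newword{cells}, such that the polytopes $Q_A$ cover $\Delta_{n-1}\times\Delta_{d-1}$, every nonempty face of one of them is again one of them, and any two intersect in a common face, possibly empty. It is a \newword{triangulation} if all these polytopes are simplices.
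\end{definition}

Fix a subdivision, and let $\M$ be the collection of its cells that are types. Under the Cayley trick \cite{S}, these are the faces of the corresponding mixed subdivision of $n\Delta_{d-1}$. So for a triangulation, $\M$ is the collection studied in \cite{OY}.

The three lemmas below are well known; compare \cite[Section 6]{AD} and \cite[Lemma 12.6]{P}. We include their proofs.

\begin{lemma}\label{lem:support}
Let $A$ and $B$ be cells and let $E\subseteq A$. If $Q_B$ contains a convex combination of the points $v_{ij}$, $(i,j)\in E$, with all coefficients positive, then $E\subseteq B$.
\end{lemma}

\begin{proof}
The combination lies in $Q_A\cap Q_B$, which is a face of $Q_A$. Hence all the points being combined lie in this face, and so in $Q_B$.
\end{proof}

Let $U(A,B)$ be the directed graph on the vertices of $K_{n,d}$ that has an arc from left to right for each edge of $A$, and an arc from right to left for each edge of $B$.

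\begin{lemma}\label{lem:walk}
If $A$ and $B$ are cells, then every edge used by a closed directed walk in $U(A,B)$ belongs to $A\cap B$.
\end{lemma}

\begin{proof}
Write the walk as $i_1\to j_1\to i_2\to\cdots\to j_r\to i_{r+1}=i_1$, with each $i_s$ on the left. Then
\[
\frac1r\sum_{s=1}^r v_{i_sj_s}=\frac1r\sum_{s=1}^r v_{i_{s+1}j_s}.
\]
The first sum uses edges of $A$ and the second uses edges of $B$. Apply Lemma~\ref{lem:support} to each.
\end{proof}

For a type $C$ and a vector $w\in\RR^d$, let $C^w$ be the type whose $i$-th coordinate is the set of $j\in C_i$ at which $w_j$ attains its maximum over $C_i$. The types $C^w$ are the \newword{refinements} of $C$. This agrees with the definition by ordered partitions of $[d]$ in \cite{AD,OY}: the parts are the level sets of $w$.

\begin{lemma}\label{lem:face}
Let $C\in\M$. The members of $\M$ contained in $C$ are exactly the refinements of $C$.
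\end{lemma}

\begin{proof}
Given $w$, put $m_i=\max_{j\in C_i}w_j$. The linear function with value $w_j-m_i$ at $v_{ij}$ is nonpositive on $Q_C$, and the vertices of $Q_C$ where it vanishes are those indexed by $C^w$. So $Q_{C^w}$ is a face of $Q_C$, and $C^w\in\M$.

Conversely, let $A\in\M$ and $A\subseteq C$. Then $Q_A=Q_A\cap Q_C$ is a face of $Q_C$, so it is the zero set in $Q_C$ of an affine function that is nonpositive on $Q_C$. The values of any affine function at the $v_{ij}$ can be written as $w_j-m_i$ for some $w\in\RR^d$ and $m\in\RR^n$. Each $A_i$ is nonempty, so $m_i=\max_{j\in C_i}w_j$ and $A=C^w$.
\end{proof}

\section{Tropical Oriented Matroids}

\begin{definition}[\cite{AD}]
The \newword{comparability graph} $CG_{A,B}$ of two types has vertex set $[d]$, and one edge for each $i\in[n]$, $j\in A_i$ and $j'\in B_i$. This edge joins $j$ and $j'$. It is undirected if $j,j'\in A_i\cap B_i$, and is directed from $j$ to $j'$ otherwise. The graph is \newword{acyclic} if no closed walk that respects the directions uses a directed edge.
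\end{definition}

\begin{definition}[\cite{AD}]
A \newword{tropical oriented matroid} is a collection $M$ of types with the following properties.
\begin{itemize}
\item Boundary: $(\{j\},\dots,\{j\})\in M$ for every $j\in[d]$.
\item Surrounding: $M$ is closed under refinement.
\item Comparability: $CG_{A,B}$ is acyclic for all $A,B\in M$.
\item Elimination: for all $A,B\in M$ and $k\in[n]$, some $E\in M$ has $E_k=A_k\cup B_k$ and $E_i\in\{A_i,B_i,A_i\cup B_i\}$ for every $i\in[n]$.
\end{itemize}
\end{definition}

\begin{proposition}[{\cite[Proposition 6.4]{AD}}]\label{prop:easy}
The collection $\M$ satisfies the boundary, surrounding and comparability axioms.
\end{proposition}

\begin{proof}
Surrounding is part of Lemma~\ref{lem:face}.

The point $\frac1n\sum_i v_{ij}$ has no other expression as a convex combination of vertices of the product. A cell $C$ whose polytope contains this point therefore has $j\in C_i$ for all $i$. Its refinement by $w=e_j$ is $(\{j\},\dots,\{j\})$.

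An edge of $CG_{A,B}$ coming from $j\in A_i$ and $j'\in B_i$ gives a walk $j\to i\to j'$ in $U(B,A)$. If the edge is undirected, the reverse walk exists too. If it is directed, the walk uses an edge outside $A\cap B$. So $CG_{A,B}$ is acyclic by Lemma~\ref{lem:walk}.
\end{proof}

\section{Elimination Property}

As in \cite{OY} and \cite{H}, we think of elimination as moving from $A$ to $B$ inside $\M$. The following lemma provides the first move.

\begin{lemma}\label{lem:step}
Let $A,B\in\M$ be distinct. There are a type $C\in\M$ containing $A$, and sets $I\subseteq[n]$ and $J\subseteq[d]$, such that
\begin{enumerate}
\item[(a)] $C_i\cap J=B_i$ for $i\in I$, and $C_i\cap J=\emptyset$ for $i\notin I$;
\item[(b)] $A_i\neq B_i$ for some $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the averages of the vertices of $Q_A$ and of $Q_B$. The polytopes of the subdivision are closed and finite in number. So we can choose $t\in(0,1)$ small enough that each of them containing
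\[
p=(1-t)a+tb
\]
also contains $a$. Let $C$ be the cell with $p$ in the relative interior of $Q_C$. Then $a\in Q_C$, so $A\subseteq C$ by Lemma~\ref{lem:support}. In particular $C\in\M$.

Pick a left vertex $i_0$ with $A_{i_0}\neq B_{i_0}$. In $U(B,C)$, take a strongly connected component $X$ that is reachable from $i_0$ and that no arc leaves. Let $I$ and $J$ be its sets of left and right vertices. That no arc leaves $X$ means
\begin{equation}\label{eq:sink}
B_i\subseteq J\quad\text{for } i\in I,\qquad\qquad C_i\cap J=\emptyset\quad\text{for } i\notin I.
\end{equation}
Every arc inside $X$ lies on a closed walk, so by Lemma~\ref{lem:walk} we have $C_i\cap J=B_i\cap J$ for $i\in I$. Together with \eqref{eq:sink}, this proves (a).

Suppose (b) fails, so that $A_i=B_i\subseteq J$ for all $i\in I$. Consider the linear function
\[
\varphi(x,y)=\sum_{j\in J}y_j-\sum_{i\in I}x_i,
\qquad\text{for which}\qquad
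\varphi(v_{ij})=
\begin{cases}
1&\text{if } i\notin I \text{ and } j\in J,\\
-1&\text{if } i\in I \text{ and } j\notin J,\\
0&\text{otherwise.}
\end{cases}
\]
It is nonnegative on $Q_A$ and $Q_B$, and nonpositive on $Q_C$. Hence
\[
0\le t\varphi(b)\le\varphi(p)\le 0.
\]
So $\varphi$ vanishes at $b$ and at $p$. These are relative interior points of $Q_B$ and $Q_C$, so $\varphi$ vanishes on all of $Q_B$ and $Q_C$. In other words, no edge of $B\cup C$ has exactly one end in $X$. Since $X$ is reachable from $i_0$, it follows that $i_0\in I$. This contradicts $A_{i_0}\ne B_{i_0}$.
\end{proof}

\begin{remark}
For a triangulation, the lemma finishes the proof at once. It gives an $i$ with $A_i\ne B_i$ and $A_i\cup B_i\subseteq C_i$. As $Q_C$ is a simplex, every type contained in $C$ is in $\M$. So we can change the $i$-th coordinate of $A$ first to $A_i\cup B_i$ and then to $B_i$ without leaving $\M$. Repeating this turns $A$ into $B$ one coordinate at a time, and we pass an elimination for each position along the way.
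\end{remark}

For a general subdivision we may only pass to refinements of $C$. We choose them along a tropical line segment, which is how Ardila and Develin prove elimination for tropical hyperplane arrangements \cite[Theorem 3.6]{AD}.

\begin{proposition}\label{prop:elim}
The collection $\M$ satisfies the elimination axiom.
\end{proposition}

\begin{proof}
Let $A,B\in\M$ and $k\in[n]$. We induct on the number of coordinates in which $A$ and $B$ differ. If $A=B$, take $E=A$. Otherwise, let $C$, $I$ and $J$ be as in Lemma~\ref{lem:step}. By Lemma~\ref{lem:face}, $A=C^u$ for some $u\in\RR^d$. Put $m_i=\max_{j\in C_i}u_j$. For $\lambda\in\RR$, define $w\in\RR^d$ by
\[
w_j=\max(u_j,\lambda)\quad\text{for } j\in J,\qquad\qquad w_j=u_j\quad\text{for } j\notin J.
\]
By (a), $w$ agrees with $u$ on $C_i$ when $i\notin I$. When $i\in I$, it is obtained on $C_i$ by raising to $\lambda$ those values of $u$ on $B_i$ that are below $\lambda$. Thus the refinement $C^w\in\M$ has coordinates
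\[
(C^w)_i=
\begin{cases}
A_i&\text{if } i\notin I \text{ or } \lambda<m_i,\\
A_i\cup B_i&\text{if } i\in I \text{ and } \lambda=m_i,\\
B_i&\text{if } i\in I \text{ and } \lambda>m_i.
\end{cases}
\]
If $k\in I$, take $\lambda=m_k$ and $E=C^w$.

If $k\notin I$, take $\lambda$ larger than every $m_i$ and put $A'=C^w$. This type agrees with $B$ on $I$ and with $A$ elsewhere. By (b), it differs from $B$ in fewer coordinates than $A$ does. Induction gives $E\in\M$ with $E_k=A'_k\cup B_k=A_k\cup B_k$ and
\[
E_i\in\{A'_i,\,B_i,\,A'_i\cup B_i\}\subseteq\{A_i,\,B_i,\,A_i\cup B_i\}\quad\text{for all } i.\qedhere
\]
\end{proof}

To illustrate, write $12$ for $\{1,2\}$ and so on, and take the triangulation of $\Delta_1\times\Delta_2$ with maximal cells $(123,3)$, $(12,23)$ and $(1,123)$. For $A=(1,2)$ and $B=(2,3)$, Lemma~\ref{lem:step} gives $C=(12,23)$, $I=\{2\}$ and $J=\{3\}$. With $u=(2,1,0)$, increasing $\lambda$ produces
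\[
(1,2)\to(1,23)\to(1,3).
\]
Starting again from $(1,3)$, we get $C=(12,3)$, $I=\{1\}$ and $J=\{2\}$, which produces
\[
(1,3)\to(12,3)\to(2,3).
\]
The eliminations at positions $2$ and $1$ are $(1,23)$ and $(12,3)$.

Propositions~\ref{prop:easy} and~\ref{prop:elim} together give the theorems of Oh and Yoo and of Horn.

\begin{corollary}
For all $n,d\ge1$, the types of any subdivision of $\Delta_{n-1}\times\Delta_{d-1}$ form a tropical oriented matroid. In particular, this holds for every triangulation.
\end{corollary}

\section{Further Remarks}

Oh and Yoo \cite[Section 5]{OY} asked for an analogue of their theorem for generalized permutohedra. By the Cayley trick, this concerns subdivisions of the \newword{root polytope} $Q_G$, where $G$ is any type. Jiang, Yao, Yu and Zhang \cite{JYYZ} proved that these subdivisions are in bijection with generalized tropical oriented matroids. In their formulation, all types are contained in $G$, and the boundary axiom asks that every refinement $G^w$ with singleton coordinates be one of the types.

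Our argument proves directly that a subdivision of $Q_G$ gives such an object. Outside the boundary axiom, we used the covering condition only to find a cell containing $p$, and for this it is enough that $Q_G$ is convex. So surrounding, comparability and elimination hold with the same proofs.

For the boundary axiom, let $G^w$ have singleton coordinates, and take a cell $C$ whose polytope contains the average $z$ of the $n$ vertices of $Q_{G^w}$. As in Lemma~\ref{lem:face}, $Q_{G^w}$ is a face of $Q_G$, so $z$ is a convex combination of vertices indexed by $C\cap G^w$. The first $n$ coordinates of $z$ are positive, so all $n$ vertices are needed. Hence $G^w\subseteq C\subseteq G$, and $G^w=C^w$ is a cell.

We have not addressed the converse, that the axioms give a subdivision. It is proved in \cite[Theorem 6.3]{AD} for products of simplices and in \cite{JYYZ} for root polytopes.

\end{document}
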